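\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\nrk}{rank_+}
\spnewtheorem{step}{Claim}{\bfseries}{\itshape}
\newenvironment{claimproof}
 {\begin{trivlist}\item[\hspace{\labelsep}\textsc{Proof of claim:}]}
 {\hfill$\blacklozenge$\end{trivlist}}

\title{Perfect graphs with a balanced ordering\\ have at most cubic extension complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\citet{Yan91} showed that the stable set polytope of a perfect graph on $n$
vertices has linear extension complexity $n^{O(\log n)}$, whereas a semidefinite
extension of size $n+1$ always exists. Whether a polynomial linear extension
always exists is open. We give a partial answer: $n^3$ inequalities suffice
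whenever the vertices can be ordered so that no induced path on four vertices has
both ends before both midpoints. These graphs form a self-complementary class that
contains all perfectly orderable graphs, as well as graphs with both long holes
and long antiholes. The proof rests on a decomposition theorem for pairs of vertex
sets that are balanced in both directions.
\end{abstract}

\section{Introduction}

An \emph{extension} of a polytope $P$ is a polytope that projects linearly onto
$P$, and the \emph{extension complexity} $\xc(P)$ is the least number of facets of
an extension. Replacing the extension by an affine slice of the cone of
$r\times r$ positive semidefinite matrices, and minimizing $r$, gives the
\emph{semidefinite extension complexity}. Both can be exponential for 0/1
polytopes, as \citet{Rot13} and \citet{BDP15} proved by counting. Superpolynomial
bounds for explicit polytopes are due to \citet{FMPTW15} and \citet{LRS15}.

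These results limit both kinds of programs at once. A complementary task is to
decide whether semidefinite programs are really needed where they succeed. The
classical test case is the stable set polytope $\STAB(G)$ of a perfect graph $G$
on $n$ vertices. It equals the theta body of $G$, and so has a semidefinite
extension of size $n+1$ \citep{GLS88}. The following question goes back to
\citet{Yan91}:
\begin{center}
\emph{Is $\xc(\STAB(G))$ polynomial in $n$ for every perfect graph $G$?}
\end{center}

\subsection{Related work}

\citet{Yan91} obtained the bound $n^{O(\log n)}$ from a communication protocol
that decides whether a clique meets a stable set. He also gave polynomial
formulations for comparability graphs and chordal graphs. The protocol works in
every graph, and in that generality no polynomial bound is possible
\citep{Goo15}; see \citet{Pab26} for the optimal lower bound.

Within perfect graphs, \citet{CGP15} obtained polynomial formulations for Meyniel
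graphs. \citet{HL19} bounded the extension complexity of the basic classes in the
decomposition theorem of \citet{CRST06}, and studied its behavior under 2-joins
and skew partitions. Their bound for skew partitions involves overlapping pieces
and does not iterate to a polynomial. For the weaker problem of covering the
disjoint pairs of a clique and a stable set by rectangles, see \citet{BLT14} and
\citet{LT16}. Bipartite graphs are studied by \citet{AFFHM17}.

\subsection{Contribution}

We do not settle Yannakakis's question. We answer it for a class of perfect graphs
defined by one forbidden ordered pattern. Call an ordering of the vertices
\emph{balanced} if there is no induced path $b\,a\,a'\,b'$ in which both $b$ and
$b'$ precede both $a$ and $a'$. We prove that a perfect graph with $n\ge3$ vertices
and a balanced ordering satisfies
\[
\xc(\STAB(G))\le n^3
\]
(Theorem~\ref{thm:main}). Every perfect order in the sense of \citet{Chv84} is
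balanced, so this covers all perfectly orderable graphs. Unlike those, the graphs
with a balanced ordering are closed under complementation, and they may contain
long holes and long antiholes at the same time. We also allow the vertices in the
ordering to be replaced by arbitrary blocks. The extension complexities of the
blocks then add up, with a polynomial overhead that is paid once, however many
blocks there are (Theorem~\ref{thm:chain}).

The proof sweeps along the ordering and asks, at each cut, whether some earlier
vertex of the stable set is adjacent to all later vertices of the clique. Both
answers have one-vertex certificates, which easily gives a small \emph{cover} of
the slack matrix by rectangles. The difficulty is that the certificates are not
unique, whereas a factorization must count every pair exactly once.

Our main technical result (Theorem~\ref{thm:structure}) removes this ambiguity. At
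the vertex where the answer changes, the absence of induced five-cycles makes the
two sides of the cut balanced in both directions, and we show that such a pair
always decomposes. The statement is an analogue of the theorem of \citet{Sei74} on
$P_4$-free graphs. Its proof is modeled on the implication classes and the triangle
lemma of \citet{Gal67}, and the closed sets in it are the bimodules of
\citet{FHMV04}.

\subsection{Outline}

Section~\ref{sec:prelim} collects definitions and two elementary lemmas.
Section~\ref{sec:double} contains the decomposition theorem. We deduce the cubic
bound in Section~\ref{sec:main}, treat chains of blocks in
Section~\ref{sec:chain}, and list open problems in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a graph with vertex set $[n]=\{1,\dots,n\}$. Cliques and stable
sets may be empty. A vertex outside a set $X$ is \emph{complete} to $X$ if it is
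adjacent to all of $X$, \emph{anticomplete} to $X$ if it has no neighbor in $X$, and
\emph{mixed} on $X$ if it is neither. A graph is \emph{$C_5$-free} if it has no
induced cycle of length five. Perfect graphs are $C_5$-free.

The polytope $\STAB(G)$ is the convex hull of the incidence vectors of the stable
sets. For perfect $G$ it is described by $x\ge0$ and $\sum_{v\in C}x_v\le1$ for all
cliques $C$ \citep{Chv75}. The slacks of the clique inequalities form the 0/1 matrix
\[
M_G(C,S)=1-|C\cap S|\qquad(C\text{ a clique},\ S\text{ a stable set}).
\]
The \emph{nonnegative rank} $\nrk(M)$ is the least number of nonnegative matrices
of rank one that sum to $M$. It is subadditive, and submultiplicative under
entrywise products. The factorization theorem specializes as follows.

\begin{theorem}[\citealp{Yan91}]\label{thm:yan}
If $G$ is perfect, then
\[\nrk(M_G)\le\xc(\STAB(G))\le\nrk(M_G)+n.\]
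\end{theorem}

A \emph{rectangle} is the product of a family of cliques with a family of stable
sets. If the ones of a 0/1 matrix can be partitioned into $r$ rectangles, then its
nonnegative rank is at most $r$.

\begin{definition}[Balanced pair]
A pair $(A,B)$ of disjoint vertex sets is \emph{balanced} if there is no induced
path $b\,a\,a'\,b'$ with $a,a'\in A$ and $b,b'\in B$. It is \emph{doubly balanced}
if $(B,A)$ is balanced as well.
\end{definition}

This is weaker than the notion of \citet{CRST06}, which also excludes longer odd
paths and antipaths. An ordering is balanced exactly when $(A,B)$ is balanced for
every initial segment $B$ with complement $A$.

For a clique $C$ and a stable set $S$ disjoint from it, put
\[
F(C,S)=\begin{cases}1&\text{if some vertex of $S$ is complete to $C$,}\\
0&\text{otherwise.}\end{cases}
\]
Thus $F(C,\emptyset)=0$, and $F(\emptyset,S)=1$ for nonempty $S$. The next lemma is
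a simple form of an observation of \citet{Chv84}.

\begin{lemma}\label{lem:dom}
Let $(A,B)$ be balanced, let $C\subseteq A$ be a clique, and let $S\subseteq B$ be a
nonempty stable set. Then $F(C,S)=1$ if and only if every vertex of $C$ has a
neighbor in $S$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, let $s\in S$ have the most neighbors in $C$.
Suppose that $c'\in C$ is not adjacent to $s$, and let $s'\in S$ be adjacent to
$c'$. By the choice of $s$, some $c\in C$ is adjacent to $s$ and not to $s'$. Then
$s\,c\,c'\,s'$ is an induced path, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:double}
Let $G$ be $C_5$-free and let $(A,B)$ be balanced. If some vertex $v\notin A\cup B$
is complete to $A$ and anticomplete to $B$, then $(A,B)$ is doubly balanced.
\end{lemma}
\begin{proof}
An induced path $a\,b\,b'\,a'$ with $a,a'\in A$ and $b,b'\in B$ would form an
induced five-cycle with $v$.\qed
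\end{proof}

\section{Decomposing doubly balanced pairs}\label{sec:double}

Fix a doubly balanced pair $(A,B)$. Let $H$ be the bipartite graph of the edges of
$G$ between $A$ and $B$, and let $\bar H$ be the bipartite graph of the non-edges.
In this section $N(v)$ is the neighborhood of $v$ in $H$.

A \emph{twist} consists of a pair $\{a,a'\}\subseteq A$ and a pair
$\{b,b'\}\subseteq B$ that together induce a perfect matching in $H$. We then say
that the two pairs are \emph{twisted}. Two vertices on the same side \emph{cross}
if neither of their neighborhoods contains the other, or equivalently, if they form
a pair of some twist. Color a crossing pair \emph{red} if it is an edge of $G$ and
\emph{blue} otherwise. A twist with one red and one blue pair would be an induced
path with its ends on one side and its midpoints on the other. Hence
\begin{equation}\label{eq:color}
\text{twisted pairs have the same color.}
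\end{equation}

\begin{theorem}[Decomposition]\label{thm:structure}
Let $(A,B)$ be doubly balanced with $|A|,|B|\ge2$. Then one of the following holds:
\begin{enumerate}
\item the graph of red pairs on $A$ is disconnected;
\item the graph of blue pairs on $B$ is disconnected;
\item $H$ is disconnected and has no isolated vertex;
\item $\bar H$ is disconnected and has no isolated vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that the first two statements fail. Twists and colors are unchanged when $H$
is replaced by $\bar H$, and we will use this symmetry freely. Neighbors, edges and
components refer to $H$.

A \emph{class} is an equivalence class of crossing pairs under the transitive
closure of being twisted. By \eqref{eq:color}, each class has a single color. The
\emph{span} of a class is the union of its pairs. For $L\subseteq A\cup B$ write
$A_L=A\cap L$ and $B_L=B\cap L$. Call $L$ \emph{closed} if no vertex of
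$A\setminus L$ is mixed on $B_L$ and no vertex of $B\setminus L$ is mixed on $A_L$.

\begin{step}\label{cl:closed}
Every span $K$ is closed, and every vertex of $K$ is mixed on the opposite side
of $K$.
\end{step}
\begin{claimproof}
The second statement holds because every vertex of $K$ lies in a twist inside $K$.
For the first, note that the pairs twisted with a given pair $\{b,b'\}$ form a
complete bipartite graph, with sides $N(b)\setminus N(b')$ and
$N(b')\setminus N(b)$. Hence the pairs of the class that lie in $A$ form a connected
graph on $A_K$. If $y\in B$ is mixed on $A_K$, there is therefore a pair $\{a,a'\}$
of the class with $y\in N(a)\setminus N(a')$. Choose $b'\in N(a')\setminus N(a)$.
Then $\{y,b'\}$ is twisted with $\{a,a'\}$, so $y\in K$. The other side is symmetric.
\end{claimproof}

\begin{step}\label{cl:apex}
For every span $K$ there are $x\in A\setminus K$ and $y\in B\setminus K$ such that,
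in one of the graphs $H$ and $\bar H$, the vertices $x$ and $y$ are adjacent and
neither has a neighbor in $K$.
\end{step}
\begin{claimproof}
Let $K$ be the span of $\Gamma$. We treat the case that $\Gamma$ is red. The blue
case is the same with $A$ and $B$ exchanged.

Take a pair $\{b_0,b'\}\subseteq B$ of $\Gamma$ and a blue path
$b_0,b_1,\dots,b_m=b'$. Let $i<m$ be the last index with $\{b_i,b'\}\in\Gamma$, and
put $b=b_i$ and $y=b_{i+1}$. The pair $\{b,y\}$ is blue, so $y\ne b'$. Neither
$\{b,y\}$ nor $\{b',y\}$ belongs to $\Gamma$.

Let $P=N(b)\setminus N(b')$ and $Q=N(b')\setminus N(b)$. Every pair $\{p,q\}$ with
$p\in P$ and $q\in Q$ belongs to $\Gamma$. If $y$ were adjacent to exactly one vertex
of such a pair, then the pair would be twisted with $\{b,y\}$ or with $\{b',y\}$.
Thus
\begin{equation}\label{eq:unmixed}
y\text{ is not mixed on }P\cup Q.
\end{equation}
After passing to $\bar H$ if necessary, $y$ has no neighbor in $P\cup Q$. Since $y$
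crosses $b$, there is a vertex $x\in N(y)\setminus N(b)$. As $x\notin Q$, we also have
$x\notin N(b')$.

Call a twist of $\Gamma$ \emph{good} if neither $x$ nor $y$ has a neighbor in it, and
neither of its two edges forms a twist of $\Gamma$ with the edge $xy$. The twists
that contain $\{b,b'\}$ are good. Let $T$ be any good twist, and let $T'$ be a twist
with the same pair $\{\beta,\beta'\}$ in $B$. The edges of $T$ form twists with $xy$
whose pairs in $B$ are $\{\beta,y\}$ and $\{\beta',y\}$, so these two pairs are not in
$\Gamma$. The argument for \eqref{eq:unmixed} shows that $y$ is not mixed on the
symmetric difference of $N(\beta)$ and $N(\beta')$. Since $y$ has no neighbor in $T$,
it has none in $T'$. Also $x$ has no neighbor in $T'$. The twists that the edges of
$T'$ form with $xy$ again contain $\{\beta,y\}$ and $\{\beta',y\}$. Hence $T'$ is good.

The same argument, with $x$ in place of $y$, applies when $T$ and $T'$ have the same
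pair in $A$. So all twists of $\Gamma$ are good, and neither $x$ nor $y$ has a
neighbor in $K$. By Claim~\ref{cl:closed} they lie outside $K$.
\end{claimproof}

Crossing pairs exist, since the red graph on $A$ is connected and $|A|\ge2$. Let $K$
be a span of maximum size, and take $x,y$ from Claim~\ref{cl:apex}. By symmetry
assume that the claim holds in $H$. Each edge of $H[K]$ forms a twist with $xy$, and
edges with a common vertex give twists of the same class. If $H[K]$ were connected,
one span would contain $K\cup\{x,y\}$. So $H[K]$ is disconnected.

Call a set $L$ \emph{scattered} if it is closed and $H[L]$ is disconnected with no
isolated vertex. Then $K$ is scattered. Every vertex of a scattered set is mixed on
the opposite side of that set.

\begin{step}\label{cl:grow}
Let $L\supseteq K$ be scattered, and let $J$ be the span of a class that has a pair
with exactly one vertex in $L$. Suppose that $H[L]$ has at least three components, or
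that $L\cap J$ contains an edge. Then $L\cup J$ is scattered and $H[L\cup J]$ has at
least three components.
\end{step}
\begin{claimproof}
By symmetry, let the pair be $\{a,a'\}\subseteq A$ with $a\in L$ and $a'\notin L$.
The vertex $a$ is mixed on $B_L$ and $a'$ is not, so some vertex of $B_L$ is adjacent
to exactly one of them. This vertex lies in $J$, because $J$ is closed. Thus
$L\cap J$ meets both $A$ and $B$, which implies that $L\cup J$ is closed.

We have $J\not\subseteq L$ and $|J|\le|K|\le|L|$, hence $L\not\subseteq J$. If one
side of $L$ were contained in $J$, every vertex on the other side of $L$ would be
mixed on a side of $J$, and so would lie in $J$ too. Therefore $L\setminus J$ meets
both $A$ and $B$. In the same way, so does $J\setminus L$.

No vertex of $A_L\setminus J$ is mixed on $B_J$, no vertex of $B_J\setminus L$ is
mixed on $A_L$, and both sets are nonempty. Consequently
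\[
E_1=\bigl((A_L\setminus J)\times B_J\bigr)\cup\bigl(A_L\times(B_J\setminus L)\bigr)
\]
consists entirely of edges or entirely of non-edges. The same holds for
\[
E_2=\bigl(A_J\times(B_L\setminus J)\bigr)\cup\bigl((A_J\setminus L)\times B_L\bigr).
\]

Suppose that both consist of edges. Then $L$ is the union of the sets
\[
X_1=(A_L\setminus J)\cup(B_L\cap J),\qquad X_2=(A_L\cap J)\cup(B_L\setminus J),
\]
each of which induces a complete bipartite graph with nonempty sides. So $H[L]$ has at
most two components, and an edge in $L\cap J$ would make it connected. This
contradicts the hypothesis.

Suppose that only $E_1$ consists of edges. Then $X_1$ is connected and $X_2$ contains
no edge. As $H[L]$ has no isolated vertex, it is connected, a contradiction. The case
that only $E_2$ consists of edges is symmetric.

Thus there is no edge between $L$ and $J\setminus L$. Every vertex of the nonempty
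set $J\setminus L$ has a neighbor in $J$, and the claim follows.
\end{claimproof}

Apply Claim~\ref{cl:grow} first to $L=K$ and the class of the twist formed by $xy$ and
an edge of $H[K]$. This gives a scattered set $L\supseteq K$ with at least three
components. As long as $L\ne A\cup B$, the connectivity of the red graph on $A$ and of
the blue graph on $B$ provides a crossing pair with exactly one vertex in $L$, and
Claim~\ref{cl:grow} enlarges $L$ again. Hence $A\cup B$ is scattered, which is the
third statement. If we passed to $\bar H$, it is the fourth.\qed
\end{proof}

In each of the four cases, the clique or the stable set alone determines a smaller
instance with the same value of $F$. This gives a partition into rectangles.

\begin{corollary}\label{cor:rect}
Let $(A,B)$ be doubly balanced. The pairs of a clique $C\subseteq A$ and a stable set
$S\subseteq B$ can be partitioned into at most $3|A||B|+2$ rectangles on each of which
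$F$ is constant.
\end{corollary}
\begin{proof}
Two rectangles take care of the pairs with $S=\emptyset$ and the pairs with
$C=\emptyset\ne S$. For nonempty $A$ and $B$, let $p(A,B)$ be the number of rectangles
needed for nonempty $C$ and $S$. We prove $p(A,B)\le3|A||B|-1$ by induction on
$|A|+|B|$.

If $|A|=1$ or $|B|=1$, then $F$ depends on only one argument and $p(A,B)\le2$.
Otherwise it suffices to partition $A$ into nonempty sets $A_1,A_2$ with
\begin{equation}\label{eq:rec}
p(A,B)\le1+p(A_1,B)+p(A_2,B),
\end{equation}
or to find the analogous partition of $B$. We follow the cases of
Theorem~\ref{thm:structure}.
\begin{enumerate}
\item Choose $A_1,A_2$ with no red pair between them. For each $C$, fix a vertex
$c^*\in C$ that minimizes $|N(c^*)|$, and let $A_i$ be its part. A vertex
$c\in C\setminus A_i$ is adjacent to $c^*$ in $G$, so it does not cross $c^*$. Hence
$N(c)\supseteq N(c^*)$, and $F(C,S)=F(C\cap A_i,S)$ for all $S$. Both $i$ and
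$C\cap A_i$ depend only on $C$, which gives \eqref{eq:rec}.
\item Choose $B_1,B_2$ with no blue pair between them. For each $S$, fix $s^*\in S$
that maximizes $|N(s^*)|$, and let $B_i$ be its part. Then $N(s)\subseteq N(s^*)$ for
all $s\in S\setminus B_i$, so $F(C,S)=F(C,S\cap B_i)$ for all $C$.
\item Let $A_1$ be the part of $A$ in one component of $H$, and let
$A_2=A\setminus A_1$. If $C$ meets both parts, then $F(C,S)=0$ for all $S$. These
pairs form one rectangle, and \eqref{eq:rec} follows.
\item Let $B_1$ be the part of $B$ in one component of $\bar H$, and let
$B_2=B\setminus B_1$. Every vertex of $A$ is complete to $B_1$ or to $B_2$. If $S$
meets both parts, Lemma~\ref{lem:dom} therefore gives $F(C,S)=1$ for all $C$. These
pairs again form one rectangle.\qed
\end{enumerate}
\end{proof}

\section{Perfect graphs with cubic xc}\label{sec:main}

We write $X_{<i}$, $X_{\le i}$ and $X_{>i}$ for the elements of $X\subseteq[n]$ that
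satisfy the indicated inequality.

\begin{lemma}[Sweeping lemma]\label{lem:sweep}
Let $G$ be $C_5$-free, and suppose that the natural ordering of $[n]$ is balanced.
Then the ones of $M_G$ can be partitioned into at most $n(n-1)(n-2)+4n+1$ rectangles.
\end{lemma}
\begin{proof}
The pairs with $S=\emptyset$ form one rectangle. For a clique $C$ and a nonempty
stable set $S$, put
\[
f_i=F(C_{>i},S_{\le i})\qquad(0\le i\le n).
\]
As $i$ grows, $C_{>i}$ shrinks and $S_{\le i}$ grows. Hence
$0=f_0\le f_1\le\dots\le f_n=1$. Call the unique $i$ with $f_{i-1}=0$ and $f_i=1$ the
\emph{pivot} of $(C,S)$. It lies in $C\cup S$.

If $z\in C\cap S$, then $z$ is complete to $C_{>z}$ and anticomplete to $S_{<z}$. So
$f_z=1$ and $f_{z-1}=0$, and $z$ is the pivot. Therefore $M_G(C,S)=1$ if and only if
the pivot lies in exactly one of $C$ and $S$.

Fix $i$. Let $A_i$ be the set of neighbors of $i$ that are larger than $i$, and let
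$B_i$ be the set of non-neighbors of $i$ that are smaller than $i$. By
Lemma~\ref{lem:double}, the pair $(A_i,B_i)$ is doubly balanced.

Suppose that $i\in S\setminus C$. Then $S_{<i}\subseteq B_i$, and directly from the
definitions, $i$ is the pivot if and only if
\begin{equation}\label{eq:S}
C_{>i}\subseteq A_i\quad\text{and}\quad F(C_{>i},S_{<i})=0.
\end{equation}

Suppose that $i\in C\setminus S$. Then $C_{>i}\subseteq A_i$ and
$f_i=F(C_{>i},S_{<i})$. If $f_i=1$, then $S_{<i}$ is nonempty and contains a neighbor of
every vertex of $C_{>i}$. In that case Lemma~\ref{lem:dom} shows that $f_{i-1}=0$
exactly when $i$ has no neighbor in $S_{<i}$. So $i$ is the pivot if and only if
\begin{equation}\label{eq:C}
S_{<i}\subseteq B_i\quad\text{and}\quad F(C_{>i},S_{<i})=1.
\end{equation}

In both cases we have imposed separate conditions on $C$ and on $S$, and prescribed a
value of $F$ on the pair $(A_i,B_i)$. By Corollary~\ref{cor:rect}, each case can be
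partitioned into at most $3(i-1)(n-i)+2$ rectangles. Different pivots and cases give
disjoint sets of pairs. Since $\sum_i(i-1)(n-i)=\binom n3$, the total is at most
$1+6\binom n3+4n$.\qed
\end{proof}

\begin{theorem}\label{thm:main}
If $G$ is a perfect graph with $n\ge3$ vertices and a balanced ordering, then
$\xc(\STAB(G))\le n^3$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:yan} and Lemma~\ref{lem:sweep} give the bound $n^3-3n^2+7n+1$, which
is at most $n^3$ for $n\ge3$.\qed
\end{proof}

The formulation has only 0/1 coefficients. If $\mathcal C_k\times\mathcal S_k$ are the
rectangles of Lemma~\ref{lem:sweep}, then $\STAB(G)$ is the projection onto $x$ of
\[
x\ge0,\qquad y\ge0,\qquad
\sum_{v\in C}x_v+\sum_{k:\,C\in\mathcal C_k}y_k=1\quad\text{for all cliques }C.
\]

To describe the scope of the theorem, recall that an ordering is a \emph{perfect
order} if there is no induced path $b\,a\,a'\,b'$ with $b<a$ and $b'<a'$. Graphs with
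such an ordering are perfect \citep{Chv84}. A vertex is \emph{simplicial} if its
neighbors form a clique.

\begin{proposition}\label{prop:class}
The class of perfect graphs with a balanced ordering contains all perfectly orderable
graphs. It is closed under induced subgraphs, complementation, substitution of one
graph for a vertex of another, and addition of a simplicial vertex.
\end{proposition}
\begin{proof}
These operations preserve perfection \citep{Lov72}. A perfect order is clearly
balanced, and so is the restriction of a balanced ordering to an induced subgraph.
Complementation exchanges the ends and the midpoints of an induced four-vertex path,
so the reversed ordering is balanced for the complement.

For substitution, insert the ordering of the new graph in place of the old vertex. An
induced four-vertex path either lies in the new graph or meets it in at most one
vertex, so the result is balanced. Finally, a simplicial vertex is never a midpoint of
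an induced path, so it can be placed last.\qed
\end{proof}

In particular, one graph of the class can contain any given bipartite graph together
with the complement of any other. Attaching a pendant vertex to every vertex of a
connected example gives one that no longer arises by substitution from smaller graphs.

\section{On the xc of balanced chains}\label{sec:chain}

A \emph{balanced chain} is a partition of $[n]$ into nonempty blocks $V_1,\dots,V_m$
such that $(V_{j+1}\cup\dots\cup V_m,\,V_1\cup\dots\cup V_j)$ is balanced for every $j$.
There is no condition on paths inside a block. The sweep now ends at a block, so it
does not supply a vertex to which Lemma~\ref{lem:double} applies. The first
certificate for the value of $F$ serves instead.

\begin{lemma}\label{lem:single}
Let $G$ be $C_5$-free with $n\ge4$, and let $(A,B)$ be balanced. The pairs of a clique
$C\subseteq A$ and a stable set $S\subseteq B$ can be partitioned into at most $n^3$
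rectangles on each of which $F$ is constant.
\end{lemma}
\begin{proof}
For $v\in A\cup B$, let $A^v$ be the set of neighbors of $v$ in $A$, and let $B^v$ be
the set of non-neighbors of $v$ in $B\setminus\{v\}$. The pair $(A^v,B^v)$ is doubly
balanced by Lemma~\ref{lem:double}. Use one rectangle for $S=\emptyset$, and let $S$ be
nonempty.

If $F(C,S)=1$, there is a smallest $s\in S$ complete to $C$. A vertex $s\in B$ has this
role exactly when
\[
s\in S,\qquad C\subseteq A^s,\qquad F(C,S_{<s})=0.
\]
Here $S_{<s}\subseteq B^s$. If $F(C,S)=0$, Lemma~\ref{lem:dom} provides a smallest
$c\in C$ anticomplete to $S$. By the same lemma, a vertex $c\in A$ has this role exactly
when
\[
c\in C,\qquad S\subseteq B^c,\qquad F(C_{<c},S)=1.
\]
Here $C_{<c}\subseteq A^c$. These at most $n$ cases are disjoint, and $F(C,S)$ is
constant in each. Corollary~\ref{cor:rect} partitions each into at most $3n^2/4+2$
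rectangles, and $1+n(3n^2/4+2)\le n^3$ for $n\ge4$.\qed
\end{proof}

\begin{theorem}\label{thm:chain}
If $G$ is a perfect graph with $n\ge4$ vertices and a balanced chain $V_1,\dots,V_m$,
then
\[
\xc(\STAB(G))\le n+1+n^6\sum_{j=1}^m\xc(\STAB(G[V_j])).
\]
\end{theorem}
\begin{proof}
Let $W_j=V_1\cup\dots\cup V_j$ and $f_j(C,S)=F(C\setminus W_j,S\cap W_j)$ for
$0\le j\le m$. As in Lemma~\ref{lem:sweep}, for nonempty $S$ there is exactly one $j$
with $f_j=1$ and $f_{j-1}=0$, and any vertex of $C\cap S$ lies in that block $V_j$. For
$S=\emptyset$ all $f_j$ vanish. Thus
\[
M_G(C,S)=\mathbf 1_{S=\emptyset}+\sum_{j=1}^m f_j(C,S)\bigl(1-f_{j-1}(C,S)\bigr)\,
M_{G[V_j]}(C\cap V_j,S\cap V_j).
\]
By Lemma~\ref{lem:single}, the matrices $f_j$ and $1-f_{j-1}$ have nonnegative rank at
most $n^3$. Apply Theorem~\ref{thm:yan} to $G$ and to each block.\qed
\end{proof}

For example, the extension complexity is polynomial whenever all blocks are basic in
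the sense of \citet{CRST06}, by the bounds of \citet{HL19} for these graphs.

\section{Final remarks}\label{sec:final}

Our results do not cover all perfect graphs, and already the line graph of $K_{3,3}$
has no balanced ordering. To see this, view its vertices as the cells of a $3\times3$
board, adjacent when they share a row or a column. The shortest initial segment that is
not a clique consists, up to symmetry, of cells in one row and a cell $v$ in another
row. It contains a cell not adjacent to $v$, and the two are joined by an induced path
whose midpoints both lie in the third row.

Theorem~\ref{thm:chain} can be applied inside the blocks, but its overhead is then paid
at every level. The main question therefore remains.

\begin{problem}
Do all perfect graphs have stable set polytopes of polynomial extension complexity?
\end{problem}

\begin{problem}
Can nested balanced chains be combined with a polynomial overhead that does not depend
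on the depth? For any vertex $v$ of a $C_5$-free graph, the neighbors of $v$ followed
by all other vertices satisfy the balance condition. A positive answer would therefore
settle the first problem.
\end{problem}

\begin{problem}
Which perfect graphs have a balanced ordering? Is the exponent three in
Theorem~\ref{thm:main} optimal?
\end{problem}

\end{document}
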